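\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gys}{\operatorname{Gys}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\val}{\operatorname{val}}

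\begin{document}

\title{Tropical homology of singular tropical limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the tropical limit of a family of smooth projective varieties transversal to the coordinate subspaces. We show that tropical homology computes the weight graded limit cohomology of the family and of its coordinate sections if and only if $X$ and its boundary strata satisfy Poincar\'e duality and one equality of Euler characteristics holds. Under Poincar\'e duality alone, the tropical Hodge numbers bound the classical ones from below, and the total error is at most the difference of the two Euler characteristics. The comparison also holds for $\ell$-adic cohomology over local fields of any characteristic.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Tropical cohomology and limit cohomology}
A degenerating family of complex projective varieties has a tropical limit, which is a polyhedral complex $X$. Itenberg, Katzarkov, Mikhalkin and Zharkov \cite{IKMZ} introduced the tropical homology groups of $X$ and their duals $H^{p,q}(X)=H^q(X;\F^p)$. They proved that if $X$ is smooth, that is, locally a Bergman fan with weights one, then $H^{p,q}(X)$ is the weight $2p$ graded piece of the limiting mixed Hodge structure in degree $p+q$. In this paper we replace smoothness by a condition which is necessary and sufficient.

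We treat two kinds of base field $K$, each with a coefficient field $E$.
\begin{itemize}
\item {\em The complex case.} $K$ is the field of germs of meromorphic functions of $w$ at $0\in\C$, and $E=\Q$. A smooth projective variety $Z$ over $K$ is a family $Z_w$ over a punctured disc, and $H^k(Z)$ denotes its limiting mixed Hodge structure.
\item {\em The local case.} $K$ is a finite extension of $\Q_p$ or $\mathbb F_p((w))$, and $E=\Q_\ell$ with $\ell\ne p$. Here $H^k(Z)$ is the \'etale cohomology of $Z_{\bar K}$, filtered by Frobenius weights.
\end{itemize}
In both cases $W$ denotes the weight filtration.

Let $Z\subset\PP^N_K$ have pure dimension $n$, with $1\le n<N$. For $I\subset\{0,\dots,N\}$ put $Z_I=Z\cap\{z_i=0,\ i\in I\}$. We call $Z$ {\em transversal} if each scheme $Z_I$, including $Z_\emptyset=Z$, is smooth of dimension $n-|I|$ or empty. Let $X$ and $X_I$ be the tropicalizations of $Z$ and $Z_I$, and let $Z^\circ$ and $X^\circ$ be the parts of $Z$ and $X$ in the open torus. The {\em defect} of $Z$ is
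$$
\delta(Z)=(-1)^n\big(\chi(Z^\circ)-\chi(X^\circ)\big),\qquad
\chi(X^\circ)=\sum_{v}\sum_p(-1)^p\dim\F^p(v),
$$
where $v$ runs over the vertices of $X^\circ$ and $\chi(Z^\circ)$ is the usual Euler characteristic.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $Z\subset\PP^N_K$ be transversal. There are natural morphisms
$$H^{p,q}(X_I)\otimes E(-p)\longrightarrow\Gr^W_{2p}H^{p+q}(Z_I),$$
which form ring homomorphisms $c_I:H^{\bullet,\bullet}(X_I)\otimes E\to\Gr^WH^\bullet(Z_I)$ with the following properties.
\begin{enumerate}
\item If $X_I$ satisfies Poincar\'e duality {\rm(}Definition \ref{def:pd}{\rm)}, then $c_I$ is injective.
\item If all $X_I$ satisfy Poincar\'e duality, then $\dim\operatorname{coker}c_I\le\delta(Z)$ for every $I$. In particular, $\delta(Z)\ge0$.
\item All $c_I$ are isomorphisms if and only if all $X_I$ satisfy Poincar\'e duality and $\delta(Z)=0$.
\end{enumerate}
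\end{theorem}

Nothing is assumed about the local structure of $X$, about its weights, or about the initial degenerations of $Z$. Poincar\'e duality is required only globally and only over $\Q$.

\begin{corollary}\label{cor:hodge}
In the complex case, let $Z$ be transversal. If $X$ satisfies Poincar\'e duality, then $h^{p,q}(Z_w)\ge\dim H^{p,q}(X)$ for all $p,q$. If all $X_I$ do, then
$$\sum_{p,q}\big(h^{p,q}(Z_w)-\dim H^{p,q}(X)\big)\le\delta(Z).$$
\end{corollary}

For smooth $X$ the criterion is easy to verify. This recovers the theorem of \cite{IKMZ}, together with the ring structure, and extends it to mixed and positive characteristic.

\begin{corollary}\label{cor:smooth}
Let $Z\subset\PP^N_K$ be geometrically reduced, of pure dimension $n$, with no component in a coordinate hyperplane. Suppose that $X$ is a smooth regular projective $\Q$-tropical variety in the sense of \cite{IKMZ}, with all weights one. Then $Z$ is transversal and all $c_I$ are isomorphisms, in both the complex and the local case.
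\end{corollary}

Now let $P$ be any smooth projective toric variety, with invariant divisors $D_i$. For $Z\subset P$ we put $Z_I=Z\cap\bigcap_{i\in I}D_i$ and define transversality as before. Let $Z_I^\circ$ and $X_I^\circ$ be the parts of $Z_I$ and $X_I$ in the corresponding orbit. In this generality one needs one equality for each stratum.

\begin{theorem}\label{thm:toric}
For a transversal $Z\subset P$, the homomorphisms $c_I$ exist and satisfy part {\rm(1)} of Theorem \ref{thm:main}. They are all isomorphisms if and only if, for every $I$, the space $X_I$ satisfies Poincar\'e duality and $\chi(Z_I^\circ)=\chi(X_I^\circ)$.
\end{theorem}

\subsection{The role of the Euler characteristic}
The closest earlier result is due to Aksnes, Amini, Piquerez and Shaw \cite[Theorem 7.1]{AAPS}. It builds on \cite{AP}, and Mikami \cite{Mi} has extended it to toric ambient spaces. It gives the isomorphism of \cite{IKMZ} in the complex case under two hypotheses. The first is that $X$ is a tropical homology manifold, that is, it satisfies Poincar\'e duality locally. The second is that all open strata of a semistable central fiber, taken inside a toric degeneration, are {\em wundersch\"on}: they are smooth and connected, and each $H^k$ is pure of weight $2k$. For transversal families, Theorem \ref{thm:main} replaces the first hypothesis by global duality and the second by the vanishing of one integer.

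This integer cannot be avoided. In Example \ref{ex:cubics} we give two transversal curves with the same weighted tropical limit, which satisfies Poincar\'e duality. The maps $c_I$ are isomorphisms for one curve and not for the other, so no condition on $X$ alone is necessary and sufficient. The first curve has a singular initial degeneration and is not covered by \cite{IKMZ,AAPS,Mi}. The second attains the bound in Theorem \ref{thm:main}(2).

The proofs in \cite{IKMZ,AAPS,Mi} match the first page of the weight spectral sequence with a tropical counterpart. We proceed differently. We construct $c_I$ for an arbitrary tropical limit and show that its image is preserved by restriction and Gysin maps (Theorem \ref{thm:comparison}). Poincar\'e duality splits this image off, and the Lefschetz theorems then control the complement.

The idea of locating tropical classes by their weights goes back to Berkovich \cite{Be} for $p=0$ and to Liu \cite{Li1,Li2}. A comparison map for fans is constructed in \cite{AAPS}. For Euler characteristics of sch\"on families see \cite{KS}.

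\begin{remark}
The families of \cite{IKMZ} are defined over $K$. Indeed, a regular tropical limit misses the stratum with $I=\{0,\dots,n\}$. After the coordinates are rescaled by powers of $w$, the fibers therefore stay away from a fixed linear space of codimension $n+1$. Their normalized Chow coordinates are then bounded, and so extend to $w=0$. The tropical limit coincides with the tropicalization, see \cite{Jo}.
\end{remark}

\begin{remark}
We do not treat non-transversal $Z$, and in the local case we make no claim about Hodge numbers. We also leave open whether $\delta(Z)=0$ is automatic when $X$ has weights one, satisfies local Poincar\'e duality over $\Z$, and has all its lattices ${}^\Z\F_p(x)$ saturated. Without saturation it is not, by Example \ref{ex:cubics}.
\end{remark}

\section{Tropical varieties and their cohomology}
\subsection{The coefficient sheaves}
Let $R\subset K$ be the valuation ring and $\pi$ a uniformizer, with $\val\pi=1$. Let $M$ be the character lattice of $P$, and let $M_I\subset M$ consist of the characters of order zero along $D_i$ for all $i\in I$.

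The tropical toric variety $\T P$ is the union of the strata $\T P_I^\circ=\Hom(M_I,\R)$, where $I$ runs over the cones of the fan. Their closures are denoted by $\T P_I$. The map $\trop:P(\bar K)\to\T P$ is given by $\langle m,\trop z\rangle=-\val(z^m)$, and $X$ is the closure of $\trop Z(\bar K)$. We have $X_I=X\cap\T P_I$. Each $X_I^\circ$ is a finite rational polyhedral complex of dimension $n-|I|$, or is empty. By a {\em face} of $X$ we mean a relatively open cell of one of these complexes.

For an open set $U\subset\T P$, let $I(U)$ be the set of $i$ such that $U$ meets $\T P_{\{i\}}$, and put $M_U=M_{I(U)}\otimes\Q$. An element of $\wedge^pM_U$ is a constant $p$-form on every stratum which meets $U$. We define a presheaf of graded algebras on $\T P$ by
$$F^p_X(U)=\wedge^pM_U\big/\{\text{forms vanishing on every face of $X$ which meets $U$}\}.$$
Let $\F^p=\F^p_X$ be the associated sheaf, and put $H^{p,q}(X)=H^q(X;\F^p)$. The same definitions apply to each $X_I\subset\T P$.

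\begin{lemma}\label{lem:stalk}
The stalk $\F^p(x)$ at $x\in X_I^\circ$ is the quotient of $\wedge^pM_I\otimes\Q$ by the forms which vanish on $X_I^\circ$ near $x$. In particular, $\F^p$ is the sheaf of \cite{IKMZ}, and $\F^p_X$ restricts to $\F^p_{X_J}$ on $X_J$.
\end{lemma}
\begin{proof}
A small neighborhood of $x$ meets only the faces $\sigma$ with $x\in\bar\sigma$. For such a face, $\bar\sigma\cap\T P_I^\circ$ is the projection of the closed polyhedron with interior $\sigma$, by \cite[Lemma 3.9]{OR}. This projection is a polyhedron in $X_I^\circ$ through $x$. Hence a form in $\wedge^pM_I$ which vanishes on $X_I^\circ$ near $x$ also vanishes on $\sigma$.
\end{proof}

\subsection{Euler characteristic and duality}
The sheaf $\F^p$ is constant along each face $\sigma$. If $\dim\sigma>0$, then the algebra $\F^\bullet(\sigma)$ has an exterior algebra on $\dim\sigma$ generators as a tensor factor, so $\sum_p(-1)^p\dim\F^p(\sigma)=0$. Define $\chi(X_I^\circ)$ by the sum over the vertices of $X_I^\circ$, as in the introduction. Additivity of the Euler characteristic with compact supports gives
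\begin{equation}\label{eq:additive}
\chi(X_I):=\sum_{p,q}(-1)^{p+q}\dim H^{p,q}(X_I)=\sum_{J\supset I}\chi(X_J^\circ).
\end{equation}
Likewise $\chi(Z_I)=\sum_{J\supset I}\chi(Z_J^\circ)$.

\begin{definition}\label{def:pd}
Put $m=n-|I|$. We say that $X_I$ {\em satisfies Poincar\'e duality} if, for each connected component $X'$ of $X_I$, the space $H^{m,m}(X')$ is one-dimensional and the cup products
$$H^{p,q}(X')\times H^{m-p,m-q}(X')\to H^{m,m}(X')$$
are perfect pairings.
\end{definition}

Compact smooth tropical varieties satisfy Poincar\'e duality \cite{JSS,JRS}.

\subsection{An example}
\begin{example}\label{ex:cubics}
In the complex case, for $\lambda\in R$ put
\begin{multline*}
f_\lambda=z_0^2z_1+z_1^2z_2+z_2^2z_0-\lambda z_0z_1z_2\\
+w(z_0z_1^2+z_1z_2^2+z_2z_0^2)+w^3(z_0^3+z_1^3+z_2^3).
\end{multline*}
The Newton subdivision does not depend on $\lambda$. It consists of a central triangle of normalized area $3$ with primitive edges, and six unimodular triangles. So the tropical curve $\Gamma$ of $f_\lambda$ is a fixed trivalent tree with $7$ vertices, $9$ legs and weights one.

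For $\lambda=0$ the cubic is smooth. For $\lambda=\lambda_1:=3+3w+3w^3$ it is irreducible, with a node at $(1:1:1)$.

Choose a linear form $g$ whose tropical line meets $\Gamma$ only where one of its rays crosses three parallel legs. Embed both cubics in $\PP^3$ by $z_3=g$. By the balancing condition they have the same tropicalization $X$, obtained from $\Gamma$ by attaching a leg at each crossing. Let $Z'$ be the image of the smooth cubic.

Parametrize the nodal cubic by binary cubic forms $s_0,s_1,s_2$, and complete them to a basis by a form $s_3$. Let $Z$ be the twisted cubic
$$(s_0:s_1:s_2:g(s_0,s_1,s_2)+w^rs_3).$$
The tropicalization of a parametrized rational curve is determined by the valuations of the leading coefficients and of the differences of the roots. The twelve roots are distinct, so for large $r$ the curve $Z$ has tropicalization $X$.

Both $Z$ and $Z'$ are transversal. The tree $X$ has $10$ trivalent vertices and $12$ legs. Thus $\chi(X^\circ)=-10$, and the only nonzero groups are $H^{0,0}(X)=H^{1,1}(X)=\Q$. So $X$ and the finite sets $X_I$ satisfy Poincar\'e duality. They do so even over $\Z$, since in the lattice generated by its edges each vertex is that of a tropical line. We find
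$$\delta(Z)=0,\qquad\delta(Z')=2=\dim H^1(Z').$$
By Theorem \ref{thm:main}, all $c_I$ are isomorphisms for $Z$, although its initial degeneration at the central vertex is supported on a nodal curve. For $Z'$ the cokernel of $c_\emptyset$ has dimension $\delta(Z')$.

Finally, the open parts of $Z'\times\PP^1\subset\PP^3\times\PP^1$ and of its tropicalization both have Euler characteristic zero. So in Theorem \ref{thm:toric} the equality for $I=\emptyset$ alone does not suffice.
\end{example}

\section{Degenerations and the weight filtration}
\subsection{The comparison homomorphism}
Our results are derived from the following statement, in which the tropicalization is arbitrary.

\begin{theorem}\label{thm:comparison}
Let $Z\subset P$ be transversal. There are natural morphisms of Hodge structures, respectively of Galois modules,
$$c_I:H^{p,q}(X_I)\otimes E(-p)\to\Gr^W_{2p}H^{p+q}(Z_I)$$
with the following properties.
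\begin{enumerate}
\item They form a ring homomorphism, with the Koszul sign rule. In bidegree $(0,0)$ it is the pullback of locally constant functions.
\item For $i\notin I$, the restriction and Gysin maps between $\Gr^WH^\bullet(Z_I)$ and $\Gr^WH^\bullet(Z_{I\cup\{i\}})$ preserve the images of these homomorphisms.
\end{enumerate}
\end{theorem}

We prove it in Section \ref{sec:proof}. In the present section we omit Tate twists.

\subsection{Splitting off the tropical classes}
Put $G_I=\Gr^WH^\bullet(Z_I)$, graded by cohomological degree, and let $A_I\subset G_I$ be the image of $c_I$. Since $\Gr^W$ is exact, Poincar\'e duality and the weak and hard Lefschetz theorems hold for $G_I$. For hard Lefschetz in the local case see \cite[4.1.1]{De}.

Let $L$ be multiplication by an ample class of $P$. This class is a linear combination of the $D_i$ with $i\notin I$. Hence on $G_I$ we have
\begin{equation}\label{eq:L}
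L=\sum_{i\notin I}a_i\,\gys_i\circ\operatorname{res}_i,
\end{equation}
where $\operatorname{res}_i$ and $\gys_i$ are the restriction and Gysin maps for $Z_{I\cup\{i\}}\subset Z_I$. In particular, $L$ preserves $A_I$.

\begin{lemma}\label{lem:split}
If $X_I$ satisfies Poincar\'e duality, then $c_I$ is injective and $G_I=A_I\oplus B_I$, where $B_I=A_I^\perp$. If all $X_I$ satisfy Poincar\'e duality, then restrictions, Gysin maps and $L$ respect these decompositions.
\end{lemma}
\begin{proof}
Put $m=n-|I|$. Let $e\in H^{0,0}(X_I)$ be the characteristic function of a connected component $X'$. Then $c_I(e)$ is the characteristic function of a nonempty union of components of $Z_I$, so $\int L^mc_I(e)\neq0$.

Since $L$ preserves $A_I$, we have $L^mc_I(e)=c_I(\gamma)$ for some $\gamma\in H^{m,m}(X_I)\otimes E$. Then $e\gamma\in H^{m,m}(X')\otimes E$ has the same image. So $\int\circ\,c_I$ is nonzero on the line $H^{m,m}(X')$.

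By multiplicativity, the pairing $(\alpha,\alpha')\mapsto\int c_I(\alpha)c_I(\alpha')$ is perfect. This proves the first statement. The second follows from Theorem \ref{thm:comparison}(2), because $\operatorname{res}_i$ and $\gys_i$ are adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Injectivity is part of Lemma \ref{lem:split}. If all $c_I$ are isomorphisms, then each $X_I$ inherits Poincar\'e duality from $Z_I$, and $\chi(X_I)=\chi(Z_I)$. By \eqref{eq:additive}, the open strata have equal Euler characteristics as well.

Conversely, assume duality and the equalities. We prove $B_I=0$ by descending induction on $|I|$. By \eqref{eq:L} and the induction hypothesis, $L$ vanishes on $B_I$. By hard Lefschetz, $B_I$ is then concentrated in degree $n-|I|$. Its Euler characteristic is $\chi(Z_I)-\chi(X_I)=0$, so $B_I=0$.
\end{proof}

\subsection{The defect}
Now let $P=\PP^N$, and suppose that all $X_I$ satisfy Poincar\'e duality. Let $b_I(k)$ be the dimension of $B_I$ in degree $k$. The spaces $B_I$ are compatible direct summands of the $G_I$, so they inherit duality and both Lefschetz theorems. With $m=n-|I|$, this gives
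\begin{gather}
b_I(k)=b_I(2m-k),\qquad b_I(k)\ge b_I(k-2)\quad\text{for }k\le m,\label{eq:hard}\\
b_I(k)\le b_J(k)\quad\text{for }I\subset J\text{ and }k\le n-|J|,\ \text{ with equality if }k<n-|J|.\label{eq:weak}
\end{gather}

\begin{proposition}\label{prop:defect}
We have $\dim B_J\le\delta(Z)$ for every $J$.
\end{proposition}
\begin{proof}
It is enough to treat $|J|\le n$. Then at least two indices lie outside $J$, and we may assume that they are $0$ and $1$. Put
$$e_I=(-1)^{m}\big(\chi(Z_I)-\chi(X_I)\big)=b_I(m)-2b_I(m-1)+2b_I(m-2)-\cdots,$$
where $m=n-|I|$. Inclusion--exclusion and \eqref{eq:additive} give $\delta(Z)=\sum_Ie_I$.

We group the terms in fours, as in the classical count of the singular members of the pencil $z_0/z_1$. For $I\subset\{2,\dots,N\}$ write $I0$, $I1$, $I01$ for the sets obtained by adding these indices to $I$. The equalities in \eqref{eq:weak} give
\begin{align*}
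e_I+e_{I0}&=b_I(m)-2b_I(m-1)+b_{I0}(m-1),\\
e_{I1}+e_{I01}&=b_{I1}(m-1)-2b_I(m-2)+b_{I01}(m-2).
\end{align*}
The sum of these two expressions is
\begin{multline*}
\big[b_I(m)-b_I(m-2)\big]+\big[b_{I0}(m-1)-b_I(m-1)\big]\\
+\big[b_{I1}(m-1)-b_I(m-1)\big]+\big[b_{I01}(m-2)-b_I(m-2)\big].
\end{multline*}
By \eqref{eq:hard} and \eqref{eq:weak}, each bracket is non-negative. We keep only the first bracket, and only the sets $I\supset J$.

Put $n'=n-|J|$ and $N'=N-|J|$. For $0\le j\le n'$ put
$$\rho_j=b_J(n'-j)-b_J(n'-j-2)\ge0.$$
If $I\supset J$ and $|I\setminus J|=j$, then the first bracket is at least $\rho_j$ by \eqref{eq:weak}. Therefore
$$\delta(Z)\ge\sum_{j=0}^{n'}\binom{N'-1}{j}\rho_j,
\qquad\text{while}\qquad
\dim B_J=\sum_{j=0}^{n'}(j+1)\rho_j$$
by \eqref{eq:hard}. We have $\binom{N'-1}{j}\ge j+1$ unless $j=n'=N'-1\ge1$. In that case $Z_J$ is a hypersurface of positive dimension. It is connected, so $\rho_j=b_J(0)=0$.
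\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:hodge}]
Parts (1) and (2) are Lemma \ref{lem:split} and Proposition \ref{prop:defect}. The ``if'' direction of (3) follows from (1) and (2). The ``only if'' direction is contained in Theorem \ref{thm:toric}.

In the complex case, $h^{p,q}(Z_w)$ is the dimension of the $p$-th graded piece of the limiting Hodge filtration on $H^{p+q}(Z)$. The image of $H^{p,q}(X)$ has Hodge type $(p,p)$. So the two claims of the corollary follow from (1) and (2).
\end{proof}

\subsection{Smooth tropical limits}
\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Each $X_I$ is smooth, and so satisfies Poincar\'e duality. We must show that $Z$ is transversal and that $\delta(Z)=0$. We use the model of \cite[Section 4]{IKMZ} and check that it has the required properties in every characteristic; compare \cite[Theorem 8]{Ca}. For this purpose we may replace $R$ by its strict henselization.

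After a finite extension of $K$, the complex $X$ has a unimodular triangulation whose recession cones lie in the fan of $\PP^N$ \cite[Proposition 48]{IKMZ}. It defines a regular toric $R$-scheme, in which the reduced special fiber and the horizontal boundary form a simple normal crossing divisor. The closure $\mathcal Z$ of $Z^\circ$ in this scheme is proper over $R$.

Let $\Delta$ be a $k$-face of $X^\circ$. Then $\mathcal Z$ meets the corresponding orbit $O_\Delta$ properly, and the intersection cycle tropicalizes to the relative fan at $\Delta$, with weights one \cite{Gu,KP}. This fan has the support of a Bergman fan. Hence the cycle has degree one in the projective space which the matroid attaches to $O_\Delta$. So it is a single hyperplane arrangement complement $Y_\Delta$, with multiplicity one.

Let $z\in Y_\Delta$ be a closed point. Let $y_0,\dots,y_k$ be local equations of the boundary divisors through $O_\Delta$, and let $u_1,\dots,u_{n-k}$ lift a regular system of parameters of $Y_\Delta$ at $z$. By the associativity formula \cite[24.7]{Na}, the parameter ideal $(y,u)$ of $\mathcal O_{\mathcal Z,z}$ has multiplicity one. This ring is excellent, reduced and equidimensional, so it is regular by \cite[40.6]{Na}. It is then Cohen--Macaulay, so $(y,u)$ has colength one and is the maximal ideal.

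Thus $\mathcal Z$ is strictly semistable and the boundary has simple normal crossings on it. Hence $Z$ is transversal, and the closure of each $Z_I$ is strictly semistable.

The cohomology sheaves of the nearby cycles are constant on the strata of the special fiber. Their Euler characteristic is one at points lying on a single component, and zero elsewhere (see (W3) below). By inclusion--exclusion, $\chi(Z^\circ)=\sum_v\chi(Y_v)$, where $v$ runs over the vertices of $X^\circ$. The Betti numbers of $Y_v$ are those of the projective Orlik--Solomon algebra of its matroid, and this algebra is $\F^\bullet(v)$ by \cite{Zh}. So $\delta(Z)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:comparison}}\label{sec:proof}
We attach cohomology groups to small open sets $U\subset\T P$. They play the role of the cohomology of the part of $Z_w$ whose amoeba lies in $U$. In degree $p$ they have weights at most $2p$, and they receive a map from $F^p_X(U)$. The homomorphism $c_I$ is then an edge map of the weight $2p$ part of the \v Cech spectral sequence.

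We write the argument for $I=\emptyset$. It applies without change to $Z_I\subset P$.

\subsection{Nearby cycles and weights}
A {\em model} is a flat projective $R$-scheme $\cP$ with generic fiber $P$. Let $\cP_0$ be its geometric special fiber, and $\psi$ the nearby cycle functor. We apply $\psi$ only to the constant sheaves $E_P$ and $E_{Z_I}$, and to their direct images from complements of boundary divisors. For such a complex $\cK$ and a sheaf $\cS$ on $\cP_0$ put
$$H^j(\cS;\cK)=H^j(\cP_0,\cS\otimes\psi\cK).$$
We use the following standard facts.

\begin{itemize}
\item[(W1)] Suppose that $\cS$ is built from constant sheaves on closed subvarieties by sums, kernels and cokernels of restriction maps. Then $H^j(\cS;\cK)$ carries a weight filtration. The natural maps and connecting homomorphisms in both variables are strictly compatible with it.
\item[(W2)] The functor $\psi$ commutes with projective direct images and with finite extensions of $K$, compatibly with weights. In particular, $H^j(E;E_Z)=H^j(Z)$.
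\item[(W3)] On a strictly semistable scheme, consider a point at which $\pi$ is a unit times $y_0\cdots y_k$. The stalk of $R^b\psi E$ at this point is $\wedge^b(E^{k+1}/E)(-b)$. Here $E$ is embedded diagonally, and the basis vectors are the classes of the $y_i$.
\item[(W4)] If a sheaf on a proper variety has stalks of weight at most $2b$, then its cohomology in degree $a$ has weights at most $a+2b$.
\end{itemize}

In the complex case these facts come from the theory of mixed Hodge modules \cite[Sections 2 and 4]{Sa}. The sheaves $\cS$, and the truncations of $\psi\cK$, are taken for the $t$-structure of \cite[4.6]{Sa}, which lifts the standard one. In the local case the weights are those of a lift of Frobenius; see \cite[1.7.5, 3.3.1]{De} and \cite[Section 3]{Il}. That the groups in question are mixed follows in this case from the proof of Lemma \ref{lem:local}.

\subsection{Cohomology over a tropical open set}
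Embed $P$ in a projective space by monomials $z_0,\dots,z_r$, and let $x_j=-\val z_j$ be the tropical homogeneous coordinates. A {\em sector} is an open subset of $\T P$ of the form
$$\{x_j-x_k<s_j/d\ \text{ for all }j\ne k\},\qquad s_j\in\Z,\quad d\ge1.$$
We call an open set {\em basic} if it is a finite intersection of sectors and lies in the tropicalization of an affine toric chart. Basic sets form a basis of the topology, closed under intersection.

Put $s_k=0$. Then $\trop z$ lies in the sector above if and only if the point $(\pi^{s_j}z_j^d)_j$ specializes to the $k$-th coordinate point. This formula defines a morphism from $P$ to projective space, and finitely many such morphisms extend to a common model. So for a basic set $U$ and any sufficiently large model, there is a closed subset $\cP_U\subset\cP_0$ such that
\begin{equation}\label{eq:tube}
z\in P(\bar K)\text{ specializes into }\cP_U\quad\Longleftrightarrow\quad\trop z\in U.
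\end{equation}
Every closed point of $\cP_0$ is a specialization. Hence $U\mapsto\cP_U$ preserves inclusions, intersections and finite covers, and it commutes with pullback to larger models. By (W2) and proper base change, the groups
$$H^j(U;\cK):=H^j(\cP_U,\psi\cK)$$
do not depend on the model. They form presheaves on the basic sets.

Let $V_U\subset P$ be the complement of the divisors $D_i$ with $i\notin I(U)$. By \eqref{eq:tube}, the closures of these divisors in $\cP$ miss $\cP_U$. So there is a restriction homomorphism $H^\bullet(V_U)\to H^\bullet(U;E_Z)$. Since $V_U$ is the product of a torus and an affine space, we get multiplicative morphisms
\begin{equation}\label{eq:symbol}
\wedge^pM_U\otimes E(-p)=H^p(V_U)\longrightarrow H^p(U;E_Z),\qquad\omega\mapsto[\omega].
\end{equation}

\begin{lemma}\label{lem:local}
The group $H^j(U;E_Z)$ has weights at most $2j$, and \eqref{eq:symbol} factors through $F^p_X(U)\otimes E(-p)$.
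\end{lemma}
\begin{proof}
After a finite extension of $K$, there are a projective strictly semistable scheme $\mathcal Y$ and a morphism $f:\mathcal Y\to\cP$ whose generic fiber $Y\to Z$ is an alteration. This follows from \cite{KKMS} in the complex case and from \cite[Theorem 6.5]{dJ} in the local case.

Since $Y$ and $Z$ are smooth, the trace makes $E_Z$ a direct summand of $Rf_*E_Y$. Thus $H^j(U;E_Z)$ embeds in $H^j(S,\psi E)$, where $S=f^{-1}(\cP_U)$ is proper. Consider the spectral sequence
$$H^a(S,R^b\psi E)\Rightarrow H^{a+b}(S,\psi E).$$
By (W3) and (W4), the term on the left has weights at most $a+2b$. This proves the first claim. It also shows that a class in $H^p(S,\psi E)$ which vanishes in all stalks of $R^p\psi E$ lies in $W_{2p-1}$.

Let $\omega\in\wedge^pM_U$ vanish on all faces of $X$ which meet $U$. Let $y\in S$ be a closed point, with $y_0,\dots,y_k$ as in (W3). A character $m\in M_{I(U)}$ is invertible on the generic fiber near $y$. So it equals a unit times $\prod y_i^{a_i(m)}$, and the stalk of $[\omega]$ at $y$ is $(\wedge^pa)(\omega)\in\wedge^p(E^{k+1}/E)$.

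Let $\Theta$ be the open simplex $\{t_i>0,\ \sum t_i=\val\pi\}$, where $\pi$ is now a uniformizer of the extended field. Define an affine map
$$\theta:\Theta\to\Hom(M_U,\R),\qquad\langle m,\theta(t)\rangle=-\sum a_i(m)t_i.$$
Up to sign, the stalk above is the constant form $\theta^*\omega$.

Every rational point of $\Theta$ is the vector $(\val y_i)_i$ for some point of $Y(\bar K)$ specializing to $y$. By \eqref{eq:tube}, the image of this point in $Z$ tropicalizes into $X\cap U$. So $\theta$ sends the rational points of $\Theta$ into the union of the projections of the finitely many faces which meet $U$. Hence $\theta(\Theta)$ lies in the affine span of one of these projections, and $\theta^*\omega=0$.

Therefore \eqref{eq:symbol} sends the space of all such $\omega$ into $W_{2p-1}$. This space is pure of weight $2p$, so its image is zero.
\end{proof}

\subsection{Construction of the homomorphism}
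Take a finite ordered cover of $\T P$ by basic sets $U_a$. The closed sets $\cP_{U_a}$ cover $\cP_0$ and give a \v Cech resolution
$$0\to E\to\cC^0\to\cC^1\to\cdots,\qquad
H^j(\cC^q;\cK)=\bigoplus_{a_0<\dots<a_q}H^j(U_{a_0}\cap\dots\cap U_{a_q};\cK).$$
Put $\cS^q=\ker(\cC^q\to\cC^{q+1})$, so that $\cS^0=E$. We have exact sequences
\begin{equation}\label{eq:syzygy}
0\to\cS^q\to\cC^q\to\cS^{q+1}\to0.
\end{equation}
Denote their connecting homomorphisms by $\partial$. In this subsection $\cK=E_Z$, and we omit it from the notation.

By Lemma \ref{lem:local} and descending induction on $q$, the group $H^j(\cS^q)$ has weights at most $2j$. Consequently, the kernel of $H^p(\cS^q)\to H^p(\cC^q)$ has weights at most $2p-2$. Applying this for $q$ and for $q+1$, we obtain
\begin{equation}\label{eq:cocycles}
\Gr^W_{2p}H^p(\cS^q)=\ker\big(\Gr^W_{2p}H^p(\cC^q)\to\Gr^W_{2p}H^p(\cC^{q+1})\big).
\end{equation}

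Let $\alpha$ be a \v Cech $q$-cocycle with values in $F^p_X$. By Lemma \ref{lem:local} it defines a cocycle $[\alpha]\in H^p(\cC^q)$. Call $\xi\in H^p(\cS^q)$ a {\em lift} of $\alpha$ if its image is congruent to $[\alpha]$ modulo $W_{2p-1}$. By \eqref{eq:cocycles}, a lift exists and is unique modulo $W_{2p-1}$. The inclusion $\cS^q[-q]\subset\cC^\bullet$ induces a map $H^p(\cS^q)\to H^{p+q}(Z)$, which is $\partial^q$ up to sign. We define
$$c(\alpha)\in\Gr^W_{2p}H^{p+q}(Z)$$
to be the class of the image of a lift.

A coboundary has a lift which comes from $H^p(\cC^{q-1})$, and such a lift is killed by $\partial$. The construction commutes with refinement of the cover. On a compact Hausdorff space, the \v Cech cohomology of a presheaf is the cohomology of its associated sheaf \cite[II.5.10]{Go}. So $c$ is well defined on $H^{p,q}(X)\otimes E(-p)$.

Each step respects the Hodge structures, respectively the Galois actions. For $p=q=0$ the map is the pullback of functions. By functoriality in $\cK$, it commutes with restriction to $Z_{\{i\}}$.

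For multiplicativity we first note that a lift can be chosen with image exactly $[\alpha]$. Indeed, $[\alpha]$ spans a copy of $E(-p)$, or is zero. Its image in $H^p(\cS^{q+1})$ dies in $H^p(\cC^{q+1})$, so it has weights at most $2p-2$. Hence this image vanishes.

The Alexander--Whitney product makes $\cC^\bullet$ a sheaf of differential graded algebras, and it sends $\cS^q\otimes\cS^{q'}$ to $\cS^{q+q'}$. Combine it with the product on $\psi E_Z$. If $\xi$ and $\xi'$ are such exact lifts of $\alpha$ and $\alpha'$, then $\xi\xi'$ is a lift of $\alpha\alpha'$, because \eqref{eq:symbol} is multiplicative. The image of $\xi\xi'$ in $H^\bullet(Z)$ is the product of the images of $\xi$ and $\xi'$, with the Koszul sign. Since the cup product on $H^\bullet(Z)$ respects $W$, we get $c(\alpha\alpha')=c(\alpha)c(\alpha')$.

\subsection{The Gysin map}
It remains to show that the Gysin map preserves tropical classes. Fix $i$, write $Z_i$ and $X_i$ for $Z_{\{i\}}$ and $X_{\{i\}}$, and let $j:Z\setminus Z_i\to Z$ be the inclusion. By transversality there is a residue triangle
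$$\cK'=E_Z\longrightarrow\cK=Rj_*E\longrightarrow\cK''=E_{Z_i}(-1)[-1].$$
Up to sign, its connecting homomorphism is the Gysin map, and we denote it by $\gys$.

We first describe the tropical counterpart of this triangle. For a basic set $U$ put $M'_U=M_{I(U)\setminus\{i\}}\otimes\Q$. Let $N^\bullet(U)$ be the quotient of $\wedge^\bullet M'_U$ by the ideal generated by the kernel of $\wedge^\bullet M_U\to F^\bullet_X(U)$.

If $i\notin I(U)$, then $N^p(U)=F^p_X(U)$. If $i\in I(U)$, choose $m\in M'_U$ of order one along $D_i$. Then
$$N^p(U)=F^p_X(U)\oplus\big(m\wedge F^{p-1}_X(U)\big).$$
So we have an exact sequence of presheaves
$$0\to F^p_X\to N^p\to Q^p\to0,$$
where $Q^p(U)$ is $F^{p-1}_X(U)$ if $i\in I(U)$, and is zero otherwise. By Lemma \ref{lem:stalk}, the natural map $Q^p\to F^{p-1}_{X_i}$ is an isomorphism on stalks.

Restriction from $V_U\setminus D_i$ gives a map $\wedge^pM'_U\to H^p(U;\cK)$, which is linear over $\wedge^\bullet M_U$. By Lemma \ref{lem:local} it factors through $N^p(U)$. The residue of $m\wedge\omega$ along $D_i$ is $\omega$. Hence the sequence of presheaves above maps to the sequence
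$$H^p(U;\cK')\to H^p(U;\cK)\to H^p(U;\cK'').$$

Now take a class in $H^{p-1,q}(X_i)$, and represent it by a $q$-cocycle $\beta$ with values in $Q^p$, for a suitable finite basic cover. Lift $\beta$ to a cochain $\tilde\beta$ with values in $N^p$. Its coboundary $\alpha$ is a $(q+1)$-cocycle with values in $F^p_X$. We claim that
\begin{equation}\label{eq:gysin}
c(\alpha)=\pm\gys c_{\{i\}}(\beta).
\end{equation}

Choose a lift $\xi''\in H^p(\cS^q;\cK'')$ of $\beta$ whose image is exactly $[\beta]$. Then $\xi''$ and $[\tilde\beta]\in H^p(\cC^q;\cK)$ have the same image in $H^p(\cC^q;\cK'')$.

The sequence \eqref{eq:syzygy} and the residue triangle give a $3\times3$ diagram of cochain complexes with exact rows and columns. Represent $\xi''$ and $[\tilde\beta]$ by cocycles which have the same image. Let $v$ be the second of these cocycles, and lift the first to a cochain $u$ for the pair $(\cS^q;\cK)$. Then $v-u$ is a cochain for $(\cC^q;\cK')$, and its differential $-du$ is a cochain for $(\cS^q;\cK')$. So $v-u$ defines a class $\xi'\in H^p(\cS^{q+1};\cK')$ with two properties:
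\begin{itemize}
\item $\partial\xi'=\pm\gys\xi''$ in $H^{p+1}(\cS^q;\cK')$;
\item $\xi'$ and $[\tilde\beta]$ have the same image in $H^p(\cS^{q+1};\cK)$.
\end{itemize}

By the second property, the image of $\xi'$ in $H^p(\cC^{q+1};\cK')$ differs from $[\alpha]$ by an element which dies in $H^p(\cC^{q+1};\cK)$. Such an element comes from
$$H^{p-1}(\cC^{q+1};\cK'')=H^{p-2}(\cC^{q+1};E_{Z_i})(-1),$$
and this group has weights at most $2p-2$ by Lemma \ref{lem:local}. So $\xi'$ is a lift of $\alpha$.

By the first property, $\partial^{q+1}\xi'=\pm\gys\partial^q\xi''$. This is \eqref{eq:gysin}, and the proof of Theorem \ref{thm:comparison} is complete. \qed

\end{document}
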